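# Exact two-level statistics of coupled integrable and chaotic quantum billiards and solution of a special Rosenzweig-Porter model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the exact number variance of a Poisson spectrum coupled with arbitrary strength to a matrix from the Gaussian orthogonal ensemble (GOE). It determines the two-point correlation function, the rigidity and the form factor. One case is the special Rosenzweig-Porter model that Zhang, Che and Dietz fitted, by simulation, to the spectra of two coupled microwave billiards. The solution also covers any finite number of coupling channels, each attached to its own Poisson sequence, as suggested by the two-slit geometry of that experiment. For long intervals $L$ the coupling changes the number variance by $-(g/\pi^2)\ln L$ plus a constant, and we give both in closed form. With finitely many channels GOE statistics is not reached at any coupling strength. If there are at least two such channels, the level repulsion is weaker than linear.

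## I. Introduction

We determine analytically the two-level correlations of a system with one integrable and one chaotic part, for every strength of their coupling. The work is prompted by an experiment of Zhang, Che and Dietz [1] on two quantum billiards (**QB**s) joined by openings in a wall. They showed that the spectra are described by a model from random-matrix theory (**RMT**) with a Poisson block and a GOE block. The model curves came from simulated ensembles, and the coupling from a scan over these.

Typical integrable systems have Poisson statistics [2], and chaotic ones with time-reversal invariance have GOE statistics [3]. Without coupling the two spectra are superposed [4]. The Rosenzweig-Porter (**RP**) model [5] describes transitions between the two cases. Its version with a perturbation acting between all states was solved for unitary symmetry [6] and studied for orthogonal symmetry [7]; see also the recent work [8]. The block version, in which regular states interact only through the chaotic ones, is used for dynamical tunneling [9]. For it, spacing distributions are known perturbatively [10,11], and the mean Green function nonperturbatively [12]. We know of no published exact result for its two-level correlations.

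In the present work we obtain these correlations, both for the model of Ref. [1] and for couplings of finite rank. Several ingredients are borrowed. The threefold integral that appears is that of Verbaarschot, Weidenmüller and Zirnbauer [13]. Our average over the chaotic part is a counterpart, for complex transmission coefficients, of the time-delay correlator of Lehmann *et al.* [14]. We prove it with Jack polynomials, following an idea from the Calogero-Sutherland model [15,16]. The Bessel function in the Poisson average is known from singular billiards [17,18].

The geometry is discussed in Sec. II and the **RMT** model in Sec. III. Section IV contains the results and Sec. V the conclusions. The longer derivations are in the appendices.

## II. Billiard setup

In Ref. [1] a semicircle communicates with a chaotic **QB** through two equal slits at the ends of its diameter, each 12 mm or 15 mm wide. Below 20 GHz such a slit supports at most one propagating mode, and the measurements end at 12 GHz. Retaining one mode per slit, the coupling between regular state $i$ and chaotic state $j$ is

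$$a_i^{(1)}b_j^{(1)}+a_i^{(2)}b_j^{(2)},$$

where $a$ and $b$ are amplitudes at the slits.

The eigenfunctions of the semicircle are even or odd under the reflection that exchanges the slits, so $a_i^{(2)}=\pm a_i^{(1)}$. The two parity classes therefore couple to the separate combinations $b^{(1)}\pm b^{(2)}$. For a random chaotic wave function these are independent Gaussians.

This leads to two Poisson sequences with one channel each, whereas the **RP** model gives every regular level a channel of its own. We treat both situations. Higher slit modes, the background reactance of the slits and leakage past the wall are not modeled.

## III. The RMT model

We consider

$$H=\begin{pmatrix}H_1&V\\V^T&H_2\end{pmatrix},\qquad V_{ij}=\sqrt{\frac{\gamma_i}{\pi\rho_2}}\;b_{c(i)j}.\tag{1}$$

Here $H_2$ is an $N\times N$ GOE matrix with level density $\rho_2\in(0,1)$ at its band center $E=0$. The $b_{cj}$ are independent standard Gaussians. The matrix $H_1$ is diagonal, and its entries $\epsilon_i$ form a Poisson process of density $\rho_1=1-\rho_2$ on $[-W,W]$.

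Each regular level independently carries a channel label $c(i)\in\{1,\dots,M\}$ and a golden-rule half-width $\gamma_i>0$. The levels with label $c$ have density $\varrho_c>0$. Their widths may have any distribution with finite second moment, and $\langle\cdot\rangle_c$ denotes the average over it.

The geometry of Sec. II corresponds to $M=2$. By $M=\infty$ we mean that all labels are different. With constant $\gamma$ this is the **RP** model of Ref. [1]. There the coupling elements have variance $\lambda^2/N^2$ and the GOE has central density $2N/\pi$, so that in our units

$$\gamma=\frac{4\lambda^2}{\pi\rho_2}.\tag{2}$$

Throughout, the local limit is $N\to\infty$ followed by $W\to\infty$. Let $\mathcal N$ be the number of eigenvalues in $[0,L]$. Its mean will turn out to be $L$. Its variance $\Sigma^2(L)$ fixes the two-point function and the rigidity [19],

$$R_2(L)=1+\tfrac12\partial_L^2\Sigma^2(L),\qquad \Delta_3(L)=\frac{2}{L^4}\int_0^L(L^3-2L^2r+r^3)\,\Sigma^2(r)\,dr.\tag{3}$$

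The form factor follows from $R_2$ by Fourier transformation.

## IV. Spectral properties of the coupled QBs

### A. Exact number variance

For $0\le u_0\le1$ and $u_1,u_2\ge0$ define

$$d\mu=\frac{u_0(1-u_0)\,|u_1-u_2|\;du_0\,du_1\,du_2}{\sqrt{u_1(1+u_1)u_2(1+u_2)}\,(u_0+u_1)^2(u_0+u_2)^2},\qquad \tau=u_0+\frac{u_1+u_2}{2}.\tag{4}$$

To a function $t(u)$ we assign

$$\mathcal T[t]=\frac1\pi\int_0^\pi(u_0+u_\vartheta)\,t(u_\vartheta)\,d\vartheta,\qquad u_\vartheta=u_1\cos^2\tfrac\vartheta2+u_2\sin^2\tfrac\vartheta2 .\tag{5}$$

Our main result, valid for all $L>0$ and all couplings, is

$$\boxed{\;\Sigma^2(L)=\Sigma_{\rm r}^2(L)+\frac1{2\pi^2}\int d\mu\,\Big[1-\operatorname{Re}\big(e^{2\pi i\rho_2L\tau}\,\Pi\big)\Big]\;}\tag{6}$$

with the following functions $\Sigma_{\rm r}^2$ and $\Pi$.

*The **RP** model, $M=\infty$.* Here

$$\Sigma_{\rm r}^2=\frac{2\rho_1}{\pi}\Big\langle L\arctan\frac{L}{2\gamma}-\gamma\ln\Big(1+\frac{L^2}{4\gamma^2}\Big)\Big\rangle,\tag{7}$$

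$$\Pi=e^{-\mathcal T[t_\infty]},\qquad t_\infty(u)=\Big\langle\frac{4\pi\rho_1\gamma L}{\sqrt{L^2-4\gamma^2+4i(1+2u)\gamma L}}\Big\rangle.\tag{8}$$

All square roots are principal values. For the model of Ref. [1] the brackets are dropped and $\gamma$ is given by Eq. (2).

*Finite $M$.* Let $\kappa_c=\pi\varrho_c\langle\gamma\rangle_c$. For $x,y\ge0$ put

$$\begin{aligned}h_c(x,y)&=2\pi\varrho_c\big\langle\gamma\,e^{-i\gamma(x+y)/L}J_0\big(2\gamma\sqrt{xy}/L\big)\big\rangle_c,\\ F_c(x,y)&=\exp\Big[-\kappa_c|x-y|-\int_0^{\min(x,y)}h_c(x-v,y-v)\,dv\Big].\end{aligned}\tag{9}$$

Then $\Pi=\prod_c\big(1-\mathcal T[t_c]\big)$, where

$$t_c(u)=2\int_0^\infty\!\!\int_0^\infty e^{-(1+2u)(x+y)}I_0\big(4\sqrt{u(1+u)xy}\big)\,h_cF_c\,dx\,dy.\tag{10}$$

Furthermore $\Sigma_{\rm r}^2=\sum_c(\varrho_cL-2\mathcal C_c+\mathcal D_c)$, with

$$\mathcal C_c=\frac{2\varrho_c}{\pi}\Big\langle\int_0^L\arctan\frac{\gamma}{(1+\kappa_c)v}\,dv\Big\rangle_c,\tag{11}$$

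$$\mathcal D_c=\frac1{\pi^2}\int_0^\infty\!\!\int_0^\infty\frac{e^{-x-y}}{xy}\big[e^{-\kappa_c|x-y|}-\operatorname{Re}F_c\big]\,dx\,dy.\tag{12}$$

To derive Eq. (6), we describe the regular part by its reaction functions and reflection amplitudes,

$$k_c(E)=\sum_{i:\,c(i)=c}\frac{\gamma_i}{E-\epsilon_i},\qquad S_c(E)=\frac{1-ik_c(E)}{1+ik_c(E)}.\tag{13}$$

Let $2\pi\Theta_c$ be the increase of the phase of $S_c$ over $[0,L]$, and set $T_c=1-e^{2\pi i\Theta_c}$. Appendix A proves that, for a fixed regular block and $N\to\infty$, the count $\mathcal N$ has mean $\rho_2L+\sum_c\Theta_c$ and variance

$$\frac1{2\pi^2}\int d\mu\,\Big[1-\operatorname{Re}\Big(e^{2\pi i\rho_2L\tau}\prod_c\psi(T_c)\Big)\Big],\qquad \psi(T)=\frac{1-u_0T}{\sqrt{1+u_1T}\sqrt{1+u_2T}}.\tag{14}$$

The law of total variance then gives Eq. (6), with $\Sigma_{\rm r}^2=\operatorname{var}\sum_c\Theta_c$ and $\Pi=\langle\prod_c\psi(T_c)\rangle$. These averages are evaluated in Appendix B.

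### B. Long-range correlations

For $L\to\infty$,

$$\Sigma^2(L)=\rho_1L+\Sigma^2_{\rm GOE}(\rho_2L)-\frac{g}{\pi^2}\ln L+B+o(1).\tag{15}$$

The first two terms are those of the uncoupled system. For the **RP** model,

$$g=4\pi\rho_1\langle\gamma\rangle,\qquad B=\frac{4\rho_1}{\pi}\big\langle\gamma(\ln2\gamma-1)\big\rangle.\tag{16}$$

For finite $M$, with $\tilde\gamma=\gamma/(1+\kappa_c)$,

$$g=\sum_c\frac{4\kappa_c}{1+\kappa_c},\qquad B=\sum_c\Big[\frac{4\varrho_c}{\pi}\big\langle\tilde\gamma(\ln\tilde\gamma-1)\big\rangle_c+\frac16+\frac{2}{\pi^2}\operatorname{Li}_2\Big(\frac{\kappa_c-1}{\kappa_c+1}\Big)\Big].\tag{17}$$

To prove this, note that $\Pi$ converges pointwise as $L\to\infty$. By Appendix B, $|1-\Pi|\le\mathrm{const}\cdot\min(1,\tau)$ uniformly in $L$, and this bound is $\mu$-integrable. The Riemann-Lebesgue lemma therefore allows us to set $\Pi=1$ in Eq. (6), up to $o(1)$. By Eq. (14) without channels, the integral term then equals $\Sigma^2_{\rm GOE}(\rho_2L)$.

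It remains to expand $\Sigma_{\rm r}^2$. Equation (7) gives Eq. (16) directly. In Eq. (11) we use

$$\int_0^L\arctan(\tilde\gamma/v)\,dv=\tilde\gamma\,[1+\ln(L/\tilde\gamma)]+O(\tilde\gamma^2/L).$$

The last two terms of Eq. (17) are the limit of $\mathcal D_c$, given in Eq. (B5).

Thus the level compressibility $\lim\Sigma^2(L)/L$ equals $\rho_1$ at every finite coupling. The total coefficient of $\ln L$ is $(2-g)/\pi^2$ and changes sign at $g=2$.

There are two useful checks. For $M$ equal channels and $M\to\infty$, Eq. (17) reduces to Eq. (16). For $\kappa_c\to\infty$ a channel contributes 4 to $g$, which matches the initial slope $-4$ of the form factor of star graphs and Šeba billiards [18].

### C. Short-range correlations

For $2\le M<\infty$ and sufficiently small $L$,

$$2\int_0^L(L-r)R_2(r)\,dr=\langle\mathcal N(\mathcal N-1)\rangle\ \ge\ \mathrm{const}\cdot L^3\ln^2(1/L),\tag{18}$$

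with a positive constant that depends on the couplings. The proof is in Appendix C.

Linear repulsion, $R_2(r)=O(r)$, would give $O(L^3)$ and is therefore excluded. The reason is that two close regular levels sharing a channel have a combination that almost decouples. Two such states, in different channels, repel each other only very weakly.

### D. Comparison of the RP model with the few-channel model

Consider the **RP** model with constant $\gamma$. For $\gamma\to0$, Eq. (6) gives the uncoupled result. For $\gamma\to\infty$ we have $\Sigma_{\rm r}^2\to0$ and $t_\infty\to-2\pi i\rho_1L$, so that $\Pi\to e^{2\pi i\rho_1L\tau}$. Since $|t_\infty|\le2\pi\rho_1L$, the limit may be taken under the integral. The result is the number variance of a single GOE with unit density.

For finite $M$ this limit cannot be reached. With $\ell_c=\varrho_cL$, every choice of widths satisfies

$$\Sigma^2(L)\ \ge\ \sum_c\frac{4}{\pi^2\ell_c}\Big[\ell_c\arctan\pi\ell_c-\frac{\ln(1+\pi^2\ell_c^2)}{2\pi}\Big]^2.\tag{19}$$

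Indeed, $\Sigma^2\ge\sum_c\operatorname{var}\Theta_c$. Let $n_c$ be the number of regular levels with label $c$ in $[0,L]$. Appendix B gives $\operatorname{cov}(\Theta_c,n_c)=\ell_c-\mathcal C_c$, so the Cauchy-Schwarz inequality yields $\operatorname{var}\Theta_c\ge(\ell_c-\mathcal C_c)^2/\ell_c$. The arctangent in Eq. (11) is concave in $\gamma$, and $\langle\tilde\gamma\rangle_c<1/(\pi\varrho_c)$. Hence

$$\ell_c-\mathcal C_c\ge\frac2\pi\int_0^{\ell_c}\arctan(\pi v)\,dv,$$

which proves Eq. (19).

For two equal channels and $\rho_1=1/2$ the bound gives $\Sigma^2(10)>2.8$, whereas the GOE value is $0.91$. This is consistent with the observation in Ref. [1] that the widest slits did not produce GOE statistics.

The coefficient $g$ links the two models. By Eq. (2), the model of Ref. [1] has $g=16\lambda^2\rho_1/\rho_2$. For $\rho_1=\rho_2$ the values $\lambda=0.23$ and $0.35$ reported there give $g=0.85$ and $1.96$. Two equal channels with the same $g$ have transmission coefficients $4\kappa/(1+\kappa)^2\approx0.4$ and $0.7$. This conversion matches only the logarithmic term and is not a fit to the data. It suggests that the slits act as two fairly open channels, while the **RP** model represents many weak ones.

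## V. Conclusions

We solved the two-level problem for a Poisson spectrum coupled to a GOE block. Equations (2) and (6)–(8) replace the simulated two-level curves of Ref. [1] by an explicit integral, valid for every $\lambda$ and every ratio of level densities. They also allow arbitrary distributions of tunneling widths.

Equations (9)–(12) give the solution for finitely many channels, including the two-slit case. There the coupling parameter obeys $g<4M$, the number variance has the lower bound (19), and for $M\ge2$ the level repulsion is weaker than linear.

The results concern the local limit of the **RMT** model. In a real **QB** they apply only below the scale set by the shortest periodic orbits [20], and we have not reanalyzed the measured spectra. The spacing and ratio distributions involve higher correlation functions and are not obtained here. Equation (18) is a lower bound only.

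## Appendix A: Average over the chaotic part

Fix a regular block with $n_{\rm r}$ levels, none at $0$ or $L$. In this appendix $M$ is the finite number of labels that occur. Write $V=ab$, where $b$ has size $M\times N$.

### 1. Passage to the circular ensemble

By the inertia theorem for Schur complements, the number of eigenvalues of $H$ below $E$ exceeds that of $H_2$ by the number of negative eigenvalues of $H_1-E+aG(E)a^T$. Here

$$G(E)=b(E-H_2)^{-1}b^T=\sum_j\frac{\beta_j\beta_j^T}{E-E_j},\tag{A1}$$

the $E_j$ are the eigenvalues of $H_2$, and the $\beta_j$ are independent standard Gaussian vectors. So $\mathcal N$ is a function of $G(0)$, $G(L)$ and the count $\mathcal N_2$ of $H_2$ in $[0,L]$. Moreover $|\mathcal N-\mathcal N_2|\le n_{\rm r}$.

We compare the GOE with the Lorentzian ensemble. It is defined by requiring that

$$U=(1-iH_2/\Lambda)(1+iH_2/\Lambda)^{-1},\qquad \Lambda=N/(\pi\rho_2),$$

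belongs to the circular orthogonal ensemble (COE). We use these standard facts [19,21]:

- Both ensembles are orthogonally invariant, have bounded level densities, and have the same local correlation functions for $N\to\infty$.
- In both, $G(i\eta)\to-i\pi\rho_2$ in probability for $N\to\infty$ followed by $\eta\to\infty$.
- Inverses and principal submatrices of Lorentzian matrices are Lorentzian.

The terms of $G(E)-G(i\eta)$ decay as $E_j^{-2}$, so the limit law of this difference is fixed by the local statistics. Letting $\eta\to\infty$, as in Ref. [22], shows that $(\mathcal N_2,G(0),G(L))$ has the same limit law in both ensembles.

In this limit $G(E)/(\pi\rho_2)$ and its inverse have the Lorentzian density, proportional to $\det(1+X^2)^{-(M+1)/2}$. The Schur complement above is therefore almost surely nonsingular, and $\mathcal N$ also has the same limit law in both ensembles. Its moments are bounded in terms of $n_{\rm r}$ and those of $\mathcal N_2$. Hence they converge, also after averaging over the regular block. From now on we take $H_2$ to be Lorentzian.

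### 2. Counting formula

Let $k=\operatorname{diag}(k_c)$, and put

$$Y(E)=E/\Lambda-b^Tk(E)b/N,\qquad A(E)=(1+iY)(1-iY)^{-1}.$$

The eigenvalues of $H$ solve $\det(H_2/\Lambda-Y)=0$. Since

$$1-AU=2i(1-iY)^{-1}(H_2/\Lambda-Y)(1+iH_2/\Lambda)^{-1},$$

they are the energies at which $AU$ has eigenvalue 1. The matrix $A$ is symmetric, unitary and smooth across the poles of $k$. Because $Y'>0$, the eigenphases of $AU$ increase with $E$. The Fourier series of the sawtooth function then gives, as in scattering quantization [23],

$$\mathcal N=\Theta_N+\xi_N(L)-\xi_N(0),\qquad \xi_N(E)=\frac1\pi\operatorname{Im}\sum_{n\ge1}\frac{\operatorname{tr}[A(E)U]^n}{n},\tag{A2}$$

where $2\pi\Theta_N$ is the increase of $\arg\det A$ over $[0,L]$. The COE average of $\xi_N$ vanishes.

On the kernel of $b$, the matrix $A$ is the scalar $e^{2i\arctan(E/\Lambda)}$. On the row space of $b$ it tends to $\operatorname{diag}(S_c)$, because $bb^T/N\to1$. Hence $\Theta_N\to\rho_2L+\sum_c\Theta_c$, boundedly. Also

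$$A(L)A(0)^{-1}=e^{i\varepsilon}\Omega,\qquad N\varepsilon\to2\pi\rho_2L,\tag{A3}$$

where $N-M$ eigenvalues of $\Omega$ equal 1 and the others tend to $1-T_c$.

### 3. Zonal expansion

Let $Z_\nu$ be the zonal polynomial of a partition $\nu$ with at most $N$ rows, and let $\Phi_\nu=Z_\nu/Z_\nu(1,\dots,1)$. We use the identities [24,25]

$$\frac{\operatorname{tr}X^n}{n}=2\sum_{|\nu|=n}\frac{\chi_\nu}{\mathcal H_\nu}Z_\nu(X),\qquad \big\langle|Z_\nu(U)|^2\big\rangle=\mathcal H_\nu\prod_{(i,j)\in\nu}\frac{N+2j-i-1}{N+2j-i}.\tag{A4}$$

Here $\mathcal H_\nu$ is the product of the hook lengths of $2\nu$, and $\chi_\nu$ is the product of $2j-i-1$ over all cells $(i,j)\ne(1,1)$.

The $\Phi_\nu$ are the spherical functions of $U(N)/O(N)$. For symmetric unitary $A$ and $A'$, Schur orthogonality therefore gives

$$\big\langle Z_\nu(AU)\overline{Z_{\nu'}(A'U)}\big\rangle=\delta_{\nu\nu'}\big\langle|Z_\nu(U)|^2\big\rangle\,\Phi_\nu(AA'^{-1}).$$

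Products without complex conjugation average to zero. At finite $N$ and fixed $b$ we thus obtain exactly

$$\operatorname{var}\mathcal N=\frac1{\pi^2}\sum_\nu w_\nu\Big[1-\operatorname{Re}\,e^{i\varepsilon|\nu|}\Phi_\nu(\Omega)\Big],\qquad w_\nu=\frac{4\chi_\nu^2}{\mathcal H_\nu^2}\big\langle|Z_\nu(U)|^2\big\rangle.\tag{A5}$$

The factor $\chi_\nu$ vanishes if $\nu$ contains the cell $(3,2)$. Apart from single rows, only $\nu=(p,q,1^m)$ with $p\ge q\ge1$ and $0\le m\le N-2$ remain. For these,

$$|\chi_\nu|=(2p-2)!!\,(2q-3)!!\,(m+1)!,$$

$$\mathcal H_\nu=\frac{m!\,(m+1)!\,(2p-1)!\,(2q-2)!}{2p-2q+1}\,Q,$$

where $Q=(2p+m)(2p+m+1)(2q+m-1)(2q+m)$. Therefore

$$\begin{aligned}w_\nu={}&\frac{4(m+1)(2p-2q+1)}{Q}\;\frac{(2p-2)!!\,(2q-3)!!}{(2p-1)!!\,(2q-2)!!}\\&\times\frac{N-m-1}{N+1}\prod_{j=1}^{p-1}\frac{N+2j}{N+2j+1}\prod_{j=1}^{q-1}\frac{N+2j-1}{N+2j}.\end{aligned}\tag{A6}$$

### 4. The limit of large $N$

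Put $u_0=m/N$, $u_1=2p/N$ and $u_2=2q/N$, so that $|\nu|=N\tau$. The ratio of double factorials in Eq. (A6) behaves as $1/(2\sqrt{pq})$. The second line tends to $(1-u_0)/\sqrt{(1+u_1)(1+u_2)}$. Hence $w_\nu$ is asymptotic to the density in Eq. (4) times the cell volume $4/N^3$.

Next we use Theorem 1.1 of Okounkov and Olshanski [16], specialized to zonal polynomials. Suppose the first two rows of $\nu$ grow as $Nu_1/2$ and $Nu_2/2$, the first column grows as $Nu_0$, and there are $o(N)$ further cells. Then, uniformly for $|z_c|=1$,

$$\Phi_\nu(z_1,\dots,z_M,1,\dots,1)\to\prod_c\psi(1-z_c).$$

It remains to dominate the sum. The polynomial $\Phi_\nu$ is symmetric and has nonnegative coefficients that add up to 1. Therefore $|\Phi_\nu(\Omega)|\le1$ and $|1-\Phi_\nu(\Omega)|\le2M|\nu|/N$. The bracket in Eq. (A5) is thus at most $\mathrm{const}\cdot\min(1,\tau)$. From Eq. (A6) and $\tau\le u_0+u_1$,

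$$N^3w_\nu\min(1,\tau)\le\frac{\mathrm{const}}{(1+u_1)(u_0+u_2)\sqrt{u_1(1+u_1)u_2(1+u_2)}}.$$

This majorant decreases in each variable and is integrable. Single rows have $w_{(n)}=O(n^{-3/2})$ and contribute $O(N^{-1/2})$ in total.

By dominated convergence, the sum in Eq. (A5) tends to the integral over $u_1>u_2$. This is half of the full integral, which proves Eq. (14).

## Appendix B: Average over the integrable part

Since $|1-T|\le1$, we have $\operatorname{Re}T\ge0$ and $|1+uT|\ge1$ for $u\ge0$. The elementary integral

$$\frac1\pi\int_0^\pi\frac{d\vartheta}{1+u_\vartheta T}=\frac{1}{\sqrt{1+u_1T}\sqrt{1+u_2T}}$$

then yields

$$\psi(T)=1-\mathcal T\Big[\frac{T}{1+uT}\Big],\qquad|\psi|\le1,\qquad|1-\psi|\le\tau|T|.\tag{B1}$$

Together with $|T_c|\le2\pi\Theta_c$, these bounds justify the limit $W\to\infty$ under the integral in Eq. (14). We use the Campbell and Mecke formulas for Poisson processes [26].

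### 1. The RP model

A single level at $\epsilon$ has

$$\Theta=\frac1\pi\int_0^L\frac{\gamma\,dE}{(E-\epsilon)^2+\gamma^2},\qquad \frac{T}{1+uT}=\frac{-2i\gamma L}{(\epsilon-L/2)^2+\gamma^2-L^2/4-i(1+2u)\gamma L}.\tag{B2}$$

Campbell's formula gives $\langle\sum\Theta\rangle=\rho_1L$ and

$$\Sigma_{\rm r}^2=\rho_1\int\langle\Theta^2\rangle\,d\epsilon,\qquad \Pi=\exp\Big[-\rho_1\int\langle1-\psi\rangle\,d\epsilon\Big].$$

Convolving the two Lorentzians in $\Theta^2$ gives

$$\int\Theta^2d\epsilon=\frac{4\gamma}{\pi}\int_0^L\frac{L-s}{s^2+4\gamma^2}\,ds,$$

which is Eq. (7). Integrating the second expression in Eq. (B2) over $\epsilon$ and using Eq. (B1) gives Eq. (8).

The radicand in Eq. (8) has modulus at least $L^2+4\gamma^2$. Hence $|t_\infty|\le\min(4\pi\rho_1\langle\gamma\rangle,\,2\pi\rho_1L)$. In particular $|1-\Pi|\le\min(2,g\tau)$.

### 2. Finite $M$: the function $\Pi$

Different labels are independent, so we drop the index $c$. By Eq. (B1) we need $t(u)=\langle T/(1+uT)\rangle$. Note that $|t|\le2$, which gives $|1-\Pi|\le\min(2,2M\tau)$.

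The sum $k(E)$ converges for $W\to\infty$, because the levels with $|\epsilon|>r$ contribute a mean and a variance of order $1/r$. Take $z_+=L+i\eta$ and $z_-=-i\eta$, with $\omega=z_+-z_-$ and $k_\pm=k(z_\pm)$. Define $F(x,y)=\langle e^{-ixk_++iyk_-}\rangle$ for $x,y\ge0$. Campbell's formula gives the principal-value integral

$$\ln F=\varrho\int d\epsilon\,\Big\langle\exp\Big(\frac{-i\gamma x}{z_+-\epsilon}+\frac{i\gamma y}{z_--\epsilon}\Big)-1\Big\rangle.\tag{B3}$$

For $y=0$ we close the contour in the lower half-plane and find $F(x,0)=e^{-\kappa x}$. Likewise $F(0,y)=e^{-\kappa y}$. The same contour argument shows that $\langle e^{-ixk(L)-iyk(0)}\rangle=e^{-\kappa(x+y)}$. In particular $k(E)$ has a Cauchy distribution of width $\kappa$.

Now apply $\partial_x+\partial_y$ to Eq. (B3) and substitute $w=(z_--\epsilon)/(z_+-\epsilon)$. This variable runs once clockwise around the origin, and

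$$(\partial_x+\partial_y)\ln F=\varrho\Big\langle-i\gamma\oint\frac{dw}{w}\,e^{i\gamma(xw+y/w-x-y)/\omega}\Big\rangle=-h(x,y).$$

Here $h$ is the function in Eq. (9) with $L$ replaced by $\omega$. Integrating along the diagonal from the coordinate axes gives the expression for $F$ in Eq. (9). We have $|F|\le1$ and $|h|\le2\kappa$ for all $\eta\ge0$.

With $T=1-S(z_+)/S(z_-)$, Eq. (13) gives

$$\frac{T}{1+uT}=\frac{2i(k_+-k_-)}{(1+2u+ik_+)(1+2u-ik_-)-4u(1+u)}.\tag{B4}$$

Insert the identity

$$\frac1{\alpha\alpha'-s^2}=\int_0^\infty\!\!\int_0^\infty e^{-\alpha x-\alpha'y}I_0(2s\sqrt{xy})\,dx\,dy,$$

valid for $\operatorname{Re}\alpha,\operatorname{Re}\alpha'>s\ge0$. The remaining average is

$$\big\langle i(k_+-k_-)e^{-ixk_++iyk_-}\big\rangle=-(\partial_x+\partial_y)F=hF.$$

Letting $\eta\to0$ by dominated convergence gives Eq. (10).

### 3. Finite $M$: the function $\Sigma_{\rm r}^2$

Let $\xi(E)=\pi^{-1}\arctan k(E)$, and let $n$ count the regular levels with the given label in $[0,L]$. Then $\Theta=n+\xi(0)-\xi(L)$, so that $\langle\Theta\rangle=\varrho L$.

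Adding a level at $\epsilon\in(0,L)$ shifts $k(0)$ by $-\gamma/\epsilon$ and $k(L)$ by $\gamma/(L-\epsilon)$. For a Cauchy variable of width $\kappa$,

$$\langle\arctan(k+v)\rangle=\arctan\frac{v}{1+\kappa}.$$

The Mecke formula therefore gives $\operatorname{cov}\big(n,\xi(0)-\xi(L)\big)=-\mathcal C$, with $\mathcal C$ as in Eq. (11).

Next we use $\arctan k=\int_0^\infty e^{-x}\sin(xk)\,dx/x$ together with

$$2\langle\sin xk(L)\,\sin yk(0)\rangle=\operatorname{Re}F-e^{-\kappa(x+y)},$$

$$2\langle\sin xk(0)\,\sin yk(0)\rangle=e^{-\kappa|x-y|}-e^{-\kappa(x+y)}.$$

This gives $\langle[\xi(0)-\xi(L)]^2\rangle=\mathcal D$, as in Eq. (12). Hence $\operatorname{var}\Theta=\varrho L-2\mathcal C+\mathcal D$.

For $L\to\infty$ we have $F\to e^{-\kappa(x+y)}$, and the bracket in Eq. (12) is bounded by $2\kappa\min(x,y)$. Therefore $\mathcal D\to2\langle\xi^2\rangle$. The Cauchy distribution gives $\langle S^j\rangle=[(1-\kappa)/(1+\kappa)]^j$. The Fourier series of $(\arg S)^2=4\pi^2\xi^2$ then yields

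$$\lim_{L\to\infty}\mathcal D=\frac16+\frac{2}{\pi^2}\operatorname{Li}_2\Big(\frac{\kappa-1}{\kappa+1}\Big).\tag{B5}$$

## Appendix C: Level repulsion for finitely many channels

Let $\mathcal E_c$ be the event that no level with label $c$ lies in $[0,L]$ and that $|k_c(0)|\le1$. For small $L$ its probability is bounded away from zero. Assume that all $\mathcal E_c$ occur, and set $d_c=k_c(0)-k_c(L)>0$.

Put $H'=H_2+b^Tk(0)b/(\pi\rho_2)$. By the inertia theorem, $\mathcal N$ is the number of negative eigenvalues gained when $L+b^T\operatorname{diag}(d_c)\,b/(\pi\rho_2)$ is subtracted from $H'$. We can only lower this number by dropping $L$, keeping only $c=1,2$, and replacing $d_c$ by $\delta_c=\min(d_c,1)$.

The reduced perturbation has rank two. It produces two negative eigenvalues exactly when

$$0<Z<\operatorname{diag}(\delta_1,\delta_2),\tag{C1}$$

where $Z^{-1}$ is the upper $2\times2$ block of $bH'^{-1}b^T/(\pi\rho_2)$. Equivalently, $Z$ is the $2\times2$ Schur complement of $k(0)-\pi\rho_2G(0)^{-1}$.

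By Appendix A, the limiting density of the latter matrix is bounded below on bounded sets, uniformly for $|k_c(0)|\le1$. With its other entries fixed in a suitable bounded set, $Z$ is a bounded translate of its upper block. The region (C1) has volume proportional to $(\delta_1\delta_2)^{3/2}$, as one sees by rescaling $Z$. Since different labels are independent,

$$\operatorname{Prob}(\mathcal N\ge2)\ge\mathrm{const}\cdot\prod_{c=1,2}\big\langle\delta_c^{3/2}\,\mathbf 1_{\mathcal E_c}\big\rangle.\tag{C2}$$

To bound each factor, choose $r$ so large that the levels with $|\epsilon|>r$ contribute at most $1/2$ to $|k_c(0)|$ with probability at least $1/2$. Require that exactly two levels with this label lie in $[-r,r]$, at positions $s>0$ and $-s'<0$. Require also that their widths $\gamma,\gamma'$ lie in a fixed compact subset of $(0,\infty)$ of positive probability.

For $s$ below a small constant $s_0$, the condition $|\gamma'/s'-\gamma/s|\le1/2$ holds on an $s'$ interval of length at least $\mathrm{const}\cdot s^2$. For $s>\sqrt L$ the event $\mathcal E_c$ then occurs. Every level outside $[0,L]$ contributes positively to $d_c$, so $d_c\ge\gamma L/s^2$. Consequently

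$$\big\langle\delta_c^{3/2}\,\mathbf 1_{\mathcal E_c}\big\rangle\ge\mathrm{const}\int_{\sqrt L}^{s_0}s^2\Big(\frac{L}{s^2}\Big)^{3/2}ds\ge\mathrm{const}\cdot L^{3/2}\ln(1/L).$$

Inserting this into Eq. (C2) and using $\langle\mathcal N(\mathcal N-1)\rangle\ge2\operatorname{Prob}(\mathcal N\ge2)$ proves Eq. (18).
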